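\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\divisor}{div}

\title{A direct proof of the product formula for volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Let $X$ be a smooth complex projective variety of dimension $d_X$, with
plurigenera $P_m(X)=h^0(X,mK_X)$. Its volume is the number
\[
v(X)=d_X!\,\limsup_{m\to\infty}\frac{P_m(X)}{m^{d_X}}.
\]
Kawamata (\cite{K}) deduced the inequality below from Fujita's approximation
theorem (\cite{F}) and Viehweg's weak positivity theorem (\cite{V}).
We prove it without either of them, by a count of monomials and one
application of the $L^2$ extension theorem on a Stein manifold.

\begin{Thm}
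Suppose that a morphism $f$ maps a smooth projective variety $X$ onto a smooth
projective variety $Y$ of general type, that its fibers are connected, and
that its general fiber $F$ is of general type. Then
\[
\frac{v(X)}{d_X!}\ge\frac{v(Y)}{d_Y!}\cdot\frac{v(F)}{d_F!}.
\]
\end{Thm}

As usual, $v(F)$ is computed on a very general fiber.
(Every smooth fiber gives the same number by \cite{S}.)

\begin{proof}
Put $n=d_Y$, $e=d_F$ and $d=n+e$. The cases $n=0$ and $e=0$ are trivial,
so let $n,e\ge1$.
Write $F=f^{-1}(y)$ with $y$ very general, and fix $x\in F$.
Choose rational functions $t=(t_1,\dots,t_n)$ on $Y$ and $z=(z_1,\dots,z_e)$
on $X$ such that $t$ and $(t,z)$ are local coordinates centered at $y$ and $x$.
With $dt=\bigwedge dt_i$ and $dz=\bigwedge dz_i$, set
\[
K_Y=\divisor(dt),\quad K_X=\divisor(dt\wedge dz),\quad K=K_X-f^*K_Y,
\]
so that $K|_F=\divisor(dz|_F)=K_F$.
We regard sections of divisors as rational functions.
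Fix an effective ample divisor $H\ge K_Y$ on $Y$, not passing through $y$,
with all $t_i\in H^0(Y,H)$. We denote $f^*H$ by $H$ as well.

We shall derive the theorem from the following statement, and then prove the
statement.

\begin{quote}
$(*)$ \ For every $m\ge1$ there is an $s\ge1$ such that, for each nonzero
$\sigma\in H^0(F,mK_F)$, the power $\sigma^s$ extends to a section
$S_\sigma\in H^0(X,s(mK+H))$.
\end{quote}

\emph{Step 1: $(*)$ implies the theorem.}
For a nonzero power series $u$, let $\nu(u)$ be the lexicographically smallest
exponent occurring in $u$, where the variables $t$ precede the variables $z$.
Then $\nu(uu')=\nu(u)+\nu(u')$, and series with distinct $\nu$ are linearly
independent.

Let $a,m$ be positive integers with $\epsilon:=n/a+(e+1)/m\le1$.
By Gaussian elimination, $H^0(Y,aK_Y)$ and $H^0(F,mK_F)$ have bases $\{\tau\}$
and $\{\sigma\}$ on which $\nu$ is injective.
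Note that $\nu(S_\sigma)=(0,s\nu(\sigma))$.
For $N$ divisible by $ams$, consider the functions
\[
\tau^{N/a}\,S_\sigma^{N/(ms)}\,t^\alpha z^\beta
\qquad(0\le\alpha_i<N/a,\quad 0\le\beta_i<N/m).
\]
Their exponents
$(\frac Na\nu(\tau)+\alpha,\ \frac Nm\nu(\sigma)+\beta)$ are distinct,
by the uniqueness of division with remainder.
Fix a very ample divisor $A\ge H$ on $X$, independent of $a,m,N$, such that
$A-K_X$ is very ample and all $t_i,z_i$ lie in $H^0(X,A)$.
Our functions are sections of $NK_X+\epsilon NA$, so
\[
h^0(X,NK_X+\epsilon NA)\ge P_a(Y)\,P_m(F)\,(N/a)^n(N/m)^e.
\]
Now remove the $\epsilon N$ copies of $A$ one at a time.
Restriction to a smooth $A'\in|A|$ shows that each removal lowers $h^0$ by at
most $h^0(A',2NA|_{A'})\le CN^{d-1}$, where $C$ depends only on $A'$.
Dividing by $N^d$ and letting $N\to\infty$, we get
\[
\frac{v(X)}{d!}\ge\frac{P_a(Y)}{a^n}\cdot\frac{P_m(F)}{m^e}-C\epsilon.
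\]
The theorem follows by letting $a$ and $m$ tend to infinity along sequences
which compute $v(Y)$ and $v(F)$.

\medskip

\emph{Step 2: proof of $(*)$.}
Take $s=m(m+n+1)$.
Since $y$ is very general and $H$ is ample, generic base change and Serre's
theorem show that $\sigma^s$ extends to some $S\in H^0(X,smK+mkH)$ when $k$ is
large. Let $k\ge0$ be the least integer for which such an $S$ exists.
We shall construct another extension
\begin{equation}\label{better}
S'\in H^0(X,smK+(j+1)H),\qquad j=(m-1)k+n+1.
\end{equation}
If $k\ge m+n+2$, then $j+1\le m(k-1)$, contrary to the choice of $k$.
Hence $mk\le s$, which gives $(*)$.

We use the Ohsawa--Takegoshi theorem in the following form (the main theorem
of \cite{O}, for the trivial bundle).

\begin{quote}
\emph{Let $Z$ be a Stein manifold, $t\colon Z\to\mathbb C^n$ a holomorphic
submersion, and $\varphi$ a plurisubharmonic function on $Z$.
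Let $\eta$ be a holomorphic form of top degree on $Z_0=t^{-1}(0)$ with
$\int_{Z_0}|\eta|^2\exp(-\varphi)<\infty$.
Then there is a holomorphic form $G$ of top degree on $Z$, equal to
$dt\wedge\eta$ along $Z_0$, such that}
\begin{equation}\label{L2}
\int_Z|G|^2\exp(-\varphi)\,(1+|t|^2)^{-n-1}<\infty.
\end{equation}
\end{quote}

Choose an affine open set $U\subset X$ meeting $F$, on which $(t,z)$ is
\'etale, $S$ is a unit, and $t=0$ defines $F\cap U$. Then
\[
Z=\{(p_1,\dots,p_s)\in U^s \mid t(p_1)=\dots=t(p_s)\}
\]
is smooth and affine of dimension $n+se$, the map $t$ is a submersion on it,
and $Z_0=(F\cap U)^s$.
For a function $u$, write $\Pi u=u(p_1)\cdots u(p_s)$. Put
\[
\eta=\Pi\sigma\cdot dz(p_1)\wedge\dots\wedge dz(p_s),\qquad
\varphi=\frac{m-1}{sm}\log|\Pi S|^2.
\]
Since $S|_F=\sigma^s$ and $\sigma\,(dz)^{\otimes m}$ is holomorphic on $F$,
\[
\int_{Z_0}|\eta|^2\exp(-\varphi)
=\Bigl(\int_F|\sigma|^{2/m}|dz|^2\Bigr)^s<\infty.
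\]
We thus obtain $G=g\,dt\wedge dz(p_1)\wedge\dots\wedge dz(p_s)$ satisfying
\eqref{L2}, with $g$ holomorphic on $Z$ and $g=\Pi\sigma$ on $Z_0$.
Define
\[
S'(p)=g(p,\dots,p).
\]
This function is holomorphic on $U$ and equals $\sigma^s$ on $F\cap U$.

\medskip

\emph{Step 3: $S'$ satisfies \eqref{better}.}
By Hartogs' theorem and GAGA, we may check this locally and away from a subset
of codimension $2$ in $X$.
Away from such a subset, the saturated sheaf $\ker(df)\subset T_X$ is an
integrable subbundle.
So by the Frobenius theorem we may work on a small polydisc $V\subset X$, with
coordinates $(w,\zeta)\in\mathbb C^n\times\mathbb C^e$, on which $f$ depends
only on $w$. Let
\[
W=\{(p_1,\dots,p_s)\in V^s \mid w(p_1)=\dots=w(p_s)\}.
\]
This is a polydisc of dimension $n+se$, and $W\cap U^s$ is open in $Z$.
In the coordinates $w,\zeta(p_1),\dots,\zeta(p_s)$, the coefficient of $G$ is
$g\lambda\,\Pi\mu$, where $\lambda=\det(\partial t/\partial w)$ and
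$\mu=\det(\partial z/\partial\zeta)$.

Let $\kappa$ and $h=h(w)$ be local equations of $K$ and $H$.
After shrinking $V$, the holomorphic functions $\kappa^{sm}h^{mk}S$, $h$ and
$ht_i$ are bounded. Therefore, for some $c>0$,
\[
\exp(-\varphi)\,(1+|t|^2)^{-n-1}\ge c\,|h^j(\Pi\kappa)^{m-1}|^2 .
\]
By \eqref{L2}, the function $h^j(\Pi\kappa)^{m-1}g\lambda\,\Pi\mu$ is square
integrable on $W$.
It is holomorphic where all $p_i$ lie in $U\setminus\operatorname{Supp}K$.
As proper analytic subsets are removable for $L^2$ holomorphic functions, it is
holomorphic on all of $W$.
Restricting to the diagonal, we see that
$h^j\kappa^{s(m-1)}\lambda\mu^sS'$ is holomorphic on $V$.
Finally, $\divisor(\lambda\mu)=K_X$ and $\divisor(\lambda)\ge f^*K_Y$ on $V$,
so
\[
\divisor(\lambda\mu^s)\le sK_X-(s-1)f^*K_Y\le sK+H.
\]
Hence $\divisor(S')+smK+(j+1)H\ge0$ on $V$, as required.
\end{proof}

\begin{Rem}
Step 1 takes the place of the argument of \cite{K} together with Fujita's
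theorem. Steps 2 and 3 prove the positivity which \cite{K} quotes: $(*)$ also
follows from \cite[Theorem III and Lemma 7.3]{V}, so a reader who grants weak
positivity needs only Step 1.
The proof as a whole uses no resolution of singularities, Hodge theory or
convex geometry, nor the fact that the $\limsup$ defining the volume is a limit.
\end{Rem}

\begin{Rem}
The use of smallest exponents goes back to Okounkov (see \cite{LM}).
Choi, Jung, Park and Won (\cite{CJPW}) reproved the theorem with flags adapted
to $f$, as our coordinates are, and showed that equality characterizes
birational isotriviality.
Their proof uses Okounkov bodies and restricted volumes in addition to
\cite{F} and \cite{V}.

Passing to fiber powers and improving a minimal twist are ideas of Viehweg
(\cite{V}).
Weights such as $\varphi$ and the reduction to a Stein open set are familiar
from \cite{BP}, the $L^2$ extension theorem is applied to fiber powers in
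\cite{DWZZ}, and $W$ is the local graph of a foliation as in \cite{BM}.
A stronger form of $(*)$, with $s=1$ for sufficiently ample $H$, is known from
work of Berndtsson, P\u{a}un and Cao (see \cite[\S2.4]{D}).
It rests on the plurisubharmonic variation of Bergman kernels, which the
restriction to the diagonal allows us to avoid.
\end{Rem}

\end{document}
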